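\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\mR}{\mathfrak R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
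\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Compact toric Einstein four-manifolds as fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Li and Sun that a closed simply
connected four-manifold with an effective $\T^2$-action admits a toric Einstein
metric exactly when $\chi\geq3|\tau|$. The metrics are obtained from one
Leray--Schauder argument on the unit disk. The main ingredients are
\begin{itemize}
\item A deformation of the reduced Einstein equations to Serrin's torsion
problem, with an a priori estimate independent of the rod structure.
\item A maximum principle for Busemann functions, which keeps the rods from
shrinking while their cone angles are made equal.
\end{itemize}
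No gluing, bubble trees or moduli spaces are used.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we give a direct construction of Einstein metrics on closed
simply connected four-manifolds which are \emph{toric}, meaning invariant under
an effective action of $\T^2$. For a long time such metrics were known only on
$\mathbb S^4$, $\mathbb S^2\times\mathbb S^2$ and $\CP^2\#k\overline{\CP^2}$
with $k\leq3$. Four recent works produce infinitely many more.
\begin{itemize}
\item Ozuch \cite{Oz} treats $\#k(\mathbb S^2\times\mathbb S^2)$ and
$k\CP^2\#(2k+1)\overline{\CP^2}$, by a continuity method in the cone angle
along a principal orbit.
\item Broder--Lafuente \cite{BL} treat $\#k(\mathbb S^2\times\mathbb S^2)$,
by a degree argument in the same angle.
\item Chu--Stern \cite{CS} treat $\#k(\mathbb S^2\times\mathbb S^2)$, by a
min-max method.
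\item Li--Sun \cite{LS} determine all the diffeomorphism types that occur.
\end{itemize}
The first three impose an additional finite symmetry, which fixes the conformal
type of the orbit space. The general result is the following.

\begin{theorem}[Li--Sun {\cite[Theorem 1.2]{LS}}]\label{thm:main}
Suppose that a closed simply connected smooth four-manifold $X$ carries an
effective smooth $\T^2$-action. There is an Einstein metric on $X$ invariant
under some such action if and only if
$$\chi(X)\geq3|\tau(X)|.$$
\end{theorem}

As in \cite{LS}, existence is deduced from a statement about prescribed
actions. Let
$$\sA=(1,0),\qquad \sB=(0,1),\qquad \sC=(1,1).$$
Rod structures are recalled in Section \ref{sec:reduction}.

\begin{theorem}[Li--Sun]\label{thm:three}
If all the rod vectors of a compact rod structure $\mR$ lie in
$\{\sA,\sB,\sC\}$, then $X_\mR$ has a $\T^2$-invariant Einstein metric.
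\end{theorem}

\begin{remark}
The manifolds listed in \cite[Theorem 1.1]{LS} satisfy $\chi\geq3|\tau|$, so
that theorem is included. We do not reprove the uniqueness, counting and
compactness theorems of \cite{LS}, and we do not need them.
\end{remark}

To our knowledge, the only previous proof of these theorems is that of
\cite{LS}. It inserts rods by gluing in conical gravitational instantons, and
follows a virtual count through a moduli space of conical Einstein metrics.
This requires a noncollapsing theorem, the classification and deformation
theory of the bubbles, a converse to gluing, and a uniqueness theorem to start
the induction. Our proof treats all rods at once and takes place on a fixed
disk.

Write a toric metric as $e^{2\nu}|dz|^2+\rho\Phi$, where $4\pi^2\rho$ is the
area of the orbits and $\Phi$ is a map to the hyperbolic plane. Our unknowns are
$\rho$ and the vector $M$ of fluxes of $\rho$ through the rods. These determine
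$\Phi$, then $\nu$ and the cone angles, and then a new function $\rho$. We also
update $M$, by moving flux towards the rods of larger cone angle while keeping
$M_j\geq\epsilon$. A fixed point is a conical Einstein metric in which every
rod with $M_j>\epsilon$ has the largest cone angle.

To find a fixed point we put a parameter $t\in[0,1]$ into the equations. At
$t=0$ the map $\Phi$ decouples, and what remains is Serrin's problem \cite{Se},
whose solution is a multiple of $1-|z|^2$. For each $t<1$, a Bochner formula
shows that $\log\rho$ is concave in a suitable metric. This gives a universal
bound for $\rho$, so the degree is $1$.

It remains to see that the constraint $M_j\geq\epsilon$ is inactive for small
$\epsilon$. The ratio of two adjacent cone angles is read off from the value of
a Busemann function of $\Phi$ at their common vertex, and Busemann functions of
$\Phi$ are subharmonic. A mean value inequality in $\R^3$ then shows that a run
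of very short rods cannot have angles as small as those of its neighbours.

Several ideas come from earlier work. The use of three rod vectors is due to
\cite{LS}. There the fluxes serve as coordinates in the Hermitian case, and an
unsuccessful attempt to prescribe them in general is reported. Equalizing cone
angles by a fixed point theorem in the rod lengths goes back to the Ricci-flat
construction in \cite{LS0}, whose angle comparison theorem is the model for
Section \ref{sec:angles}. The curvature inequality of Proposition
\ref{prop:curv}, and its use for the necessity of $\chi\geq3|\tau|$, were found
in \cite{LS} and \cite{BL}; see \cite{CD} for the diagonal case. Conformal
gauge, and recovering the trace-free equation from the others, appear in
\cite{Oz,CS}. Concavity properties of $\rho$ are used in \cite{LS,Oz,CD}, and an
ODE along its gradient flow in \cite{CS}. Our treatment of singular harmonic
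maps follows the method of Weinstein \cite{W}, and the multipliers in Section
\ref{sec:fixed} are removed in the manner of Kazdan--Warner \cite{KW}. What we
believe to be new is the deformation in $t$ with its a priori estimate, the
fixed point formulation, and the argument of Section \ref{sec:angles}.

The paper is organized as follows. Section \ref{sec:reduction} introduces the
deformed equations and proves necessity in Theorem \ref{thm:main}. Section
\ref{sec:harmonic} constructs $\Phi$. Section \ref{sec:fixed} sets up the fixed
point problem, and Section \ref{sec:apriori} solves it. Section
\ref{sec:angles} makes the cone angles equal, and Section \ref{sec:proofs}
completes the proofs. Standard linear elliptic theory is used as in \cite{GT}.

\medskip
\noindent\textbf{AI Usage Statement.} The proof and the text were produced by
an AI model. They have not been refereed.

\section{Rod structures and the reduced equations}\label{sec:reduction}

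\subsection{Compact rod structures and topology}
Let $\T^2=\R^2/(2\pi\Z)^2$. A \emph{compact rod structure} $\mR$ is a cyclic
sequence $v_1,\dots,v_m\in\Z^2/\pm1$, with $m\geq2$, in which any two
consecutive vectors form a basis. Divide the boundary of a closed disk
$\overline D$ into arcs $I_1,\dots,I_m$, the \emph{rods}. Their endpoints are
the \emph{vertices}. Collapsing the circle generated by $v_j$ over $I_j$ in
$\overline D\times\T^2$ gives a closed simply connected manifold $X_\mR$, with a
sphere $\Sigma_j$ over $I_j$. We use the following facts \cite{OR,DJ}.
\begin{itemize}
\item A closed simply connected smooth four-manifold with an effective smooth
$\T^2$-action is equivariantly diffeomorphic to $X_\mR$, where $\mR$ lists its
circle stabilizers.
\item $X_\mR$ is diffeomorphic to $\#r(\mathbb S^2\times\mathbb S^2)$ with
$r\geq0$, or to $p\CP^2\#q\overline{\CP^2}$. Hence its diffeomorphism type is
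determined by $\chi$, $|\tau|$ and the parity of its intersection form.
\item The $\Sigma_j$ generate $H_2(X_\mR)$. For a suitable orientation, with
$e_j=[\Sigma_j]^2$,
\end{itemize}
\begin{equation}\label{eq:top}
e_j=\det(v_{j-1},v_j)\det(v_j,v_{j+1})\det(v_{j-1},v_{j+1}),\qquad
\chi=m,\qquad 3\tau=\sum_je_j.
\end{equation}

\subsection{A deformation of the Einstein equation}
Let $\cH$ be the space of positive quadratic forms of determinant one on
$\R^2$. With the metric $\frac12\tr(\Phi^{-1}d\Phi)^2$, it is the hyperbolic
plane of curvature $-1$. Consider $g=\underline g+G$, where $\underline g$ is a
metric on a surface, with Gauss curvature $K$, and $G=\rho\Phi$ is a family of
flat metrics on $\T^2$. Put
$$\ell=\log\rho,\qquad \cL=\Delta+\nabla\ell\cdot\nabla .$$
The standard Ricci curvature formulas \cite[\S4.2]{Lott} show that
$\Ric_g=\lambda g$ is equivalent to
$$\cL\Phi=|d\Phi|^2\Phi,\qquad \Delta\rho=-2\lambda\rho,\qquad
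\Hess\ell=(K-\lambda)\underline g-\tfrac12d\ell^2-\tfrac12\Phi^*g_\cH .$$
In the first equation $\cL$ acts on matrix entries. It says that $\Phi$ is a
critical point of $\int\rho|d\Phi|^2$, and we then call $\Phi$ \emph{harmonic}.

Take $\lambda=2$ and $\underline g=e^{2\nu}|dz|^2$, and split the last equation
into its trace and trace-free parts. The result is the case $t=1$ of the
following system, in which $0\leq t\leq1$ and $\Delta$ and the norms are
Euclidean:
\begin{align}
\cL\Phi&=|d\Phi|^2\Phi,\label{eq:1}\\
-\Delta\rho&=4\rho^te^{2\nu},\label{eq:2}\\
4\Delta\nu&=t\bigl(|d\ell|^2-|d\Phi|^2\bigr),\label{eq:3}\\
Q&:=\rho_{zz}-2\nu_z\rho_z
 -\tfrac t2\rho\bigl(\ell_z^2-\langle\Phi_z,\Phi_z\rangle\bigr)=0.\label{eq:4}
\end{align}
The system is invariant under holomorphic changes of coordinate, if $\nu$
transforms as a conformal factor and $Q$ as a quadratic differential.

\begin{lemma}\label{lem:hol}
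If \eqref{eq:1}--\eqref{eq:3} hold, then $Q$ is holomorphic.
\end{lemma}
\begin{proof}
By \eqref{eq:1},
$\p_{\bar z}(\rho\langle\Phi_z,\Phi_z\rangle)=-\frac14\rho_z|d\Phi|^2$. By
\eqref{eq:2}, $\rho_{zz\bar z}=(t\ell_z+2\nu_z)\rho_{z\bar z}$. Hence
$8Q_{\bar z}=\rho_z(t|d\ell|^2-t|d\Phi|^2-4\Delta\nu)=0$.
\end{proof}

\subsection{A differential identity}\label{ss:bochner}
Consider a solution of \eqref{eq:1}--\eqref{eq:4}, and let
$$h=\rho^{t-1}e^{2\nu}|dz|^2 .$$
In this subsection, norms and covariant derivatives refer to $h$, and $z$ is
normal at the point considered. An orientation of $\cH$ makes $\Phi^*T\cH$ a
Hermitian line bundle. Write
$$p=\ell_z,\qquad P=|p|^2,\qquad
\sqrt t\,d\Phi=\xi\,dz+\bar\eta\,d\bar z,\qquad N=|\xi|^2 .$$
Then $t|d\Phi|^2=2(N+|\eta|^2)$ and $t\langle\Phi_z,\Phi_z\rangle=\xi\eta$, and
the Jacobian $J$ of $\Phi$ satisfies $tJ=N-|\eta|^2$. Reversing the orientation
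of $\cH$ exchanges $\xi$ and $\eta$. The system becomes
\begin{equation}\label{eq:first}
\begin{gathered}
\nabla_{\bar z}p=-P-1,\qquad \nabla_zp=-\tfrac12(tp^2+\xi\eta),\qquad
\nabla_{\bar z}\xi=\nabla_z\bar\eta=-\tfrac12(\bar p\xi+p\bar\eta),\\
K_h=(t-2)P+2(t-1)+\tfrac12(N+|\eta|^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:bochner}
Put $f=N-P$, $Z=(1+\frac t2)P+1$ and $\xi'=\nabla_z\xi$. Then
\begin{align}
P_z&=-pZ-\tfrac12\bar p\xi\eta,\qquad
f_z=\bar\xi\xi'+p\bigl(Z-\tfrac N2\bigr),\label{eq:grad}\\
f_{z\bar z}+\re(\bar pf_z)&=|\xi'|^2-Z^2
+N\bigl(\tfrac34N+\tfrac t2P+t+\tfrac{1-t}2J\bigr).\label{eq:bochner}
\end{align}
\end{lemma}
\begin{proof}
The formula for $P_z$ and the formula
$N_z=\bar\xi\xi'-\frac12(pN+\bar p\xi\eta)$ follow from \eqref{eq:first}, and
they give \eqref{eq:grad}. As in the Bochner formula of Schoen--Yau \cite{SY},
we have $[\nabla_{\bar z},\nabla_z]\xi=\frac12(K_h+J)\xi$. Differentiating the
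equation for $\nabla_{\bar z}\xi$ therefore gives
$$\nabla_{\bar z}\xi'=\Bigl(\bigl(\tfrac t2-\tfrac14\bigr)P+t-\tfrac12+\tfrac34N
+\tfrac{1-t}2J\Bigr)\xi-\tfrac12\bar p\xi'+\tfrac{1+t}4p^2\bar\eta .$$
Differentiating $f_z$ and using $N=f+P$, we get
$$f_{z\bar z}=|\xi'|^2+\bar\xi\nabla_{\bar z}\xi'-(P+1)\bigl(Z-\tfrac N2\bigr)
+\tfrac{1+t}2pP_{\bar z}-\tfrac12pf_{\bar z}.$$
Now substitute $pP_{\bar z}=-PZ-\frac12p^2\bar\xi\bar\eta$ and
$\bar p\bar\xi\xi'=\bar pf_z-P(Z-\frac N2)$. The terms in
$p^2\bar\xi\bar\eta$ cancel, and \eqref{eq:bochner} remains.
\end{proof}

\subsection{The improved Hitchin--Thorpe inequality}
Let $g$ be a smooth invariant Einstein metric on $X_\mR$. By
\cite[Theorem 1.2]{Liu}, it has the form $\underline g+\rho\Phi$ over $D$. The
horizontal sections are totally geodesic, so $K$ is bounded. Since $\rho>0$ in
$D$ and $\rho=0$ on $\p D$, the Einstein constant is positive. We scale it to
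be $2$, so that $h=\underline g$.

\begin{proposition}[\cite{LS,BL}]\label{prop:curv}
We have $K+\frac12|J|\leq\frac23$, and $|e_j|\leq1$ for all $j$. Hence
$\chi\geq3|\tau|$.
\end{proposition}
\begin{proof}
Put $b=\log\Phi(v_j,v_j)$ and $Y=G(v_j,v_{j+1})/G(v_j,v_j)$. In these
coordinates $g_\cH=db^2+e^{2b}dY^2$. Let $r$ be the distance to $I_j$, let $s$
be arclength on $I_j$, and write the metric of $\Sigma_j$ as
$ds^2+k(s)^2d\varphi^2$. Smoothness of $g$ gives $\rho=rk+O(r^3)$ and
$e^b=r/k+O(r^3)$, and $Y$ is smooth and even in $r$. So $J$ extends continuously
to the open rod, where $|J|=|Y'|/k$. At the vertex shared with $I_{j+1}$, the
invariant function $G(v_j,v_{j+1})$ is divisible by both squared radii, so $Y$
tends to $0$. Since $v_{j+1}=\pm v_{j-1}\pm e_jv_j$, the same reasoning shows
that $|Y|$ tends to $|e_j|$ at the other vertex.

For $t=1$ we have $f=K+\frac12J$. In \eqref{eq:bochner} use
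$|\xi'|^2\geq-2\re(\bar p\bar\xi\xi')-PN$ together with \eqref{eq:grad}. This
gives $f_{z\bar z}+3\re(\bar pf_z)\geq\frac34f^2+f-1$. With $f_0=f-\frac23$, it
reads
$$(\Delta+3\nabla\ell\cdot\nabla)f_0\geq3f_0^2+8f_0,\qquad\text{while}\qquad
(\Delta+3\nabla\ell\cdot\nabla)\rho^{-2}=8\rho^{-2}.$$
The function $\rho^2f_0$ tends to zero on $\p D$. On the open rods this was
shown above. At the vertices it follows from
$|J|\leq\frac12|d\Phi|^2=2K+\frac12|d\ell|^2$ and $|d\rho|\to0$. So if
$f_0-\epsilon\rho^{-2}$ were positive somewhere, it would have a positive
interior maximum, which the display forbids. Letting $\epsilon\to0$, and using
both orientations of $\cH$, we get $K+\frac12|J|\leq\frac23$.

The sphere $\Sigma_j$ is totally geodesic, and any plane spanned by $\p_s$ and
a normal vector is tangent to a horizontal section. Since
$\Ric(\p_s,\p_s)=2$, the curvature of $\Sigma_j$ is $2-2K\geq\frac23+|J|$. By
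Gauss--Bonnet,
$$2=\int_{I_j}(2-2K)k\,ds>\int_{I_j}|Y'|\,ds\geq|e_j| .$$
The last assertion now follows from \eqref{eq:top}.
\end{proof}

\section{Harmonic maps with labelled boundary}\label{sec:harmonic}

In this section we solve \eqref{eq:1} for a given $\rho$, with the
singularities prescribed by the rods. From now on $D$ is the unit disk. Near
$\p D$ we compute in the coordinate $w=x+iy=-\log z$.

\subsection{Preliminaries}
Fix $0<\alpha<1$. Let $\cW_R$ be the set of $\rho\in C^{1,\alpha}(\overline D)$
which vanish on $\p D$ and satisfy $\|\rho\|_{C^{1,\alpha}}\leq R$ and
$\rho\geq(1-|z|)/R$. Constants $C,c>0$ depend only on $\alpha,R,m$ unless we
say otherwise. For $\rho\in\cW_R$ and $x\leq1$ we have
$$\rho=xe^a,\qquad |a|\leq C,\qquad |\nabla a|\leq Cx^{\alpha-1},\qquad
\cL=\cL_0+\nabla a\cdot\nabla .$$
Here $\cL_0=\p_x^2+x^{-1}\p_x+\p_y^2$ is the Laplacian on functions on $\R^3$
that are invariant under rotation about the axis $x=0$. We write
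$\kappa=e^a|_{x=0}$ for the inward normal derivative of $\rho$.

\begin{lemma}\label{lem:linear}
There is $x_0>0$ such that the following hold.
\begin{enumerate}
\item[(a)] If $u$ is bounded above and $\cL u\geq-C_0x^{\alpha-2}$ for
$0<x\leq x_0$, then $u\leq\max_{x=x_0}u+CC_0$ there. A solution of $\cL u\geq0$
on $D$ which is bounded above is constant.
\item[(b)] If $u$ is bounded and $\cL_0u=O(x^{\gamma-2})$ on a half-disk, where
$0<\gamma<1$, then $\nabla u=O(x^{\gamma-1})$ on smaller half-disks.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $x$ we have $\cL x^\alpha\geq\frac12\alpha^2x^{\alpha-2}$ and
$\cL\log x=O(x^{\alpha-2})$. Apply the maximum principle to
$u+CC_0x^\alpha+\epsilon(\log x+Cx^\alpha)$ and let $\epsilon\to0$. With the
strong maximum principle, this proves (a). For (b), the Newtonian potential in
$\R^3$ of a compactly supported $O(x^{\gamma-2})$ function is bounded and has
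gradient $O(x^{\gamma-1})$. Subtracting it leaves a bounded harmonic function,
for which the axis is removable.
\end{proof}

We call $\sA,\sB,\sC$ the \emph{labels}. Any two of them form a basis of
$\Z^2$. For a label $v$, let $b_v=\log\Phi(v,v)$, which is a Busemann function
on $\cH$. Write $\Phi=\sum_v\phi_v\det(v,\cdot)^2$. If $v,v',v''$ are the three
labels in any order, then
$$e^{b_v}=\phi_{v'}+\phi_{v''},\qquad
\phi_v\phi_{v'}+\phi_{v'}\phi_{v''}+\phi_{v''}\phi_v=1 .$$
The set $\triangle=\{\phi_\sA,\phi_\sB,\phi_\sC\geq0\}$ is an ideal triangle,
and $b_v\leq-\log\phi_v$ on it. The pair $(v,v')$ determines coordinates
$(s,\zeta)$ on $\cH$ by
\begin{equation}\label{eq:fermi}
b_v=s+\log\cosh\zeta,\qquad b_{v'}=-s+\log\cosh\zeta,\qquad
\phi_{v''}=\sinh\zeta ,
\end{equation}
and then $g_\cH=d\zeta^2+\cosh^2\zeta\,ds^2$. Along a harmonic map into
$\triangle$ we have
\begin{equation}\label{eq:components}
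\cL\phi_v=|d\Phi|^2\phi_v,\quad \cL b_v=|d\Phi|^2-|db_v|^2\geq0,\quad
\cL\zeta\geq0,\quad \cL s=-2\tanh\zeta\,\nabla\zeta\cdot\nabla s .
\end{equation}

By \eqref{eq:1}, the matrix $\Phi/\tr\Phi$ solves the linear equation
$\diver(\rho(\tr\Phi)^2\nabla\,\cdot\,)=0$. The De Giorgi--Nash and Schauder
estimates therefore give interior $C^{2,\alpha}$ bounds for harmonic maps of
bounded oscillation. These bounds are scale invariant on balls of radius $x/2$.
The Dirichlet problem on a smaller disk, with smooth data in $\triangle$, is
solved by minimizing the energy. Projection onto convex sets keeps the
minimizer bounded and inside $\triangle$, and the same linear equation gives its
regularity.

A \emph{labelling} divides $\p D$ into at most $m$ rods $I_j=[y_j,y_{j+1}]$
with labels $v_j$, adjacent labels being distinct. Its \emph{fluxes} are
$$M_j=\int_{I_j}\kappa\,dy\Big/\int_{\p D}\kappa\,dy,\qquad
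M(v)=\sum_{v_j=v}M_j .$$
Fix an even cutoff function $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and
supported in $(-2,2)$. Define
$$U_v=\int\frac{\chi(y-y')\,dy'}{\sqrt{x^2+(y-y')^2}},\qquad S_v=-\log x-U_v,$$
where the integral is over the lifts to $\R$ of the rods labelled $v$. We extend
$S_v$ from $\{x\leq1\}$ to $D$ by a fixed cutoff. The Newton kernel is
$\cL_0$-harmonic, so for $x\leq1$, uniformly in the labelling,
\begin{equation}\label{eq:S}
\sum_vU_v=-2\log x+O(1),\quad \log x-C\leq S_v\leq-\log x,\quad
|\nabla S_v|\leq\frac Cx,\quad |\cL S_v|\leq Cx^{\alpha-2}.
\end{equation}
If $y$ lies in a rod labelled $v$, at distance at least $d\leq1$ from its ends,
then
\begin{equation}\label{eq:Srod}
S_v\leq\log x-2\log d .
\end{equation}
If $[y_0,y_0+d]$ is labelled $v$, then near $iy_0$
\begin{equation}\label{eq:Svertex}
S_v\leq-\arsinh\frac{y-y_0}x+C(d).
\end{equation}

\begin{definition}
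A harmonic map $\Phi:D\to\triangle$ is \emph{tame} for a labelling if
$$E(\Phi):=\max_v\sup_D\bigl(b_v(\Phi)-S_v\bigr)<\infty .$$
When only two labels occur we take them to be $\sA,\sB$, and we also require
$\phi_\sC(\Phi)=0$.
\end{definition}

A bound on $E(\Phi)$ bounds $\Phi$ on compact subsets of $D$. Hence tame maps
with bounded $E$ subconverge to a tame map when the weights and labellings
converge. In the limit we delete rods of length zero and merge neighbours with
the same label.

\subsection{Rod asymptotics}
Translate a boundary point to $w=0$ and put $r=|w|$. If it is interior to a
rod, let $v$ be the label of that rod, let $v'$ be any other label, and put
$s_0=\log x$. If it is a vertex, let $v$ and $v'$ be the labels on $y>0$ and
$y<0$, and put
$$s_0=-\arsinh\frac yx=\log\frac x{r+y}.$$
In both cases $\cL_0s_0=0$ and $|\nabla s_0|=1/x$.

\begin{lemma}\label{lem:asym}
Let $\Phi$ be tame. In the coordinates \eqref{eq:fermi}, on a half-disk about
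$0$, we have $s=s_0+u$ with
$$|u|\leq C,\qquad 0\leq\zeta\leq Cx^\alpha,\qquad
|\nabla u|+|\nabla\zeta|\leq Cx^{\alpha-1}.$$
Here $C$ and the radius also depend on a bound for $E(\Phi)$ and on the distance
from $0$ to the other vertices.
\end{lemma}
\begin{proof}
By \eqref{eq:S}--\eqref{eq:Svertex}, $b_v\leq s_0+C$ and $b_{v'}\leq-s_0+C$.
So $u$ and $\zeta$ are bounded by \eqref{eq:fermi}, and the interior estimates
give $|d\Phi|\leq C/x$.

Consider balls $B_L$ of the hyperbolic metric $x^{-2}|dw|^2$. In this metric
$s_0$ has gradient of length one. So for a fixed large $L$, the function $s$
varies by at least $1$ on every $B_L$, and the interior estimates give
$\int_{B_L}|d\Phi|^2\geq c$. The function $\phi=\sinh\zeta\geq0$ solves
$\cL\phi=|d\Phi|^2\phi$. Harnack's inequality and Green's representation on
$B_{2L}(w)$ give
$$(1+c)\,\phi(w)\leq\sup_{B_{2L}(w)}\phi .$$
We can iterate this about $|\log x|/2L$ times within the half-disk. Thus
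$\zeta+x|\nabla\zeta|\leq Cx^\gamma$ for some $\gamma>0$. By
\eqref{eq:components},
$$\cL_0u=-2\tanh\zeta\,\nabla\zeta\cdot\nabla s-\nabla a\cdot\nabla s
=O(x^{\gamma'-2}),\qquad\gamma'=\min(2\gamma,\alpha).$$
Lemma \ref{lem:linear}(b) gives $\nabla u=O(x^{\gamma'-1})$.

In particular $x|d\Phi|\to1$ as $x\to0$. Since $\alpha<1$, the function
$C_1x^\alpha+C_2(y-y')^2$, with $C_1\gg C_2\gg1$, is a supersolution of
$\cL-|d\Phi|^2$ on a small rectangle with base centred at $iy'$. It dominates
$\phi$ on the boundary of the rectangle, hence inside. Taking $y=y'$ gives
$\zeta\leq Cx^\alpha$. We may therefore repeat the previous step with
$\gamma=\alpha$.
\end{proof}

Thus $u$ is $C^\alpha$ up to the boundary. At the vertex $y_j$, and on the
interior of $I_j$, we define
$$\delta_j=\lim_{x\to0}b_{v_j}(\Phi(x,y_j)),\qquad
\sigma=\lim_{x\to0}\bigl(b_{v_j}(\Phi)-\ell\bigr).$$
In the chart at $y_j$ we have $\delta_j=u(0)$ and
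\begin{equation}\label{eq:sigma}
\sigma=-\log2|y|+\operatorname{sgn}(y)\,u-a .
\end{equation}
So $\sigma+\log|y|$ jumps by $2\delta_j$. We will see that $e^{\delta_j}$ is the
ratio of the cone angles along $I_j$ and $I_{j-1}$.

\subsection{Existence}
The next lemma describes the only way in which $E$ can become large.

\begin{lemma}\label{lem:escape}
Take any $\rho_n\in\cW_R$ and any labellings. Let $\Phi_n$ be tame, or else
harmonic from $D_n=\{x\geq1/n\}$ to $\triangle$ with $b_v\leq S_v+C$ on $\p D_n$
for all $v$. Suppose that $E_n=E(\Phi_n)\to\infty$. Then, along a subsequence,
there are a label $v_*$ and points $z_n$ in a compact subset of $D$ such that
$$\phi_{v_*}(\Phi_n(z_n))\to\infty,\qquad\liminf M_n(v_*)\geq\tfrac12 .$$
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:linear}(a), or its proof on $D_n$, to $b_v-S_v$. We find
$z_n\in\{x\geq x_0\}$ at which some $b_v$ is at least $E_n-C$. Hence
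$\log\phi_{v_*}\geq E_n-C$ at $z_n$ for some label $v_*$. By
\eqref{eq:components}, the function
$$\theta_n=\arsinh\phi_{v_*}(\Phi_n)-E_n$$
is a subsolution of $\cL$, and $\theta_n(z_n)\geq-C$. Since
$\phi_{v_*}\leq e^{b_v}$ for $v\neq v_*$, on any fixed compact set we have
\begin{equation}\label{eq:theta}
\theta_n\leq\min_{v\neq v_*}S_v+\log3\qquad\text{for large }n.
\end{equation}
Put $\bar\theta_n(x)=\int\theta_ne^a\,dy$. The weak Harnack inequality gives
$\bar\theta_n\geq-C$ at some point of $(x_0/2,x_0)$. The divergence theorem
gives $\int e^a\p_x\theta_n\,dy\leq0$. Together with $\theta_n\leq C-\log x$,
this yields
$$\bar\theta_n'\leq Cx^{\alpha-1}\int|\theta_n|e^a\,dy
\leq Cx^{\alpha-1}\bigl(C-C\log x-\bar\theta_n\bigr).$$
By Gronwall's inequality, $\bar\theta_n(x)\geq-C$ for each fixed $x<x_0/2$ and
all large $n$, with $C$ independent of $x$. On the other hand, \eqref{eq:theta},
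\eqref{eq:S} and \eqref{eq:Srod} give
$$\bar\theta_n(x)\leq\bigl(2M_n(v_*)-1\bigr)|\log x|\int\kappa_n\,dy+C .$$
Let $n\to\infty$ and then $x\to0$.
\end{proof}

We call the fluxes \emph{balanced} if either three labels occur and every
$M(v)<\frac12$, or two labels occur and $M(\sA)=M(\sB)=\frac12$.

\begin{proposition}\label{prop:harmonic}
If the fluxes are balanced, there is a unique tame map, where in the case of two
labels we normalize $b_\sA(\Phi(0))=0$. For $\rho\in\cW_R$ and $M$ in a compact
set of balanced vectors with positive entries, $E(\Phi)$ is bounded, and $\Phi$
depends continuously in $C^1_{\rm loc}$ on $\rho$ and the vertices. Conversely,
if three labels occur and a tame map exists, then the fluxes are balanced.
\end{proposition}
\begin{proof}
\textbf{Three labels.} Near $\p D$, let $\Phi_0$ be the normalization to
determinant one of $\sum_vc_v\det(v,\cdot)^2$, where $c_v=e^{U_v}\geq1$. Then
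$$e^{2b_v(\Phi_0)}\leq\frac{c_{v'}+c_{v''}}{c_v}
\leq\frac{2c_vc_{v'}c_{v''}}{c_v^2}\leq Ce^{2S_v}.$$
Solve the Dirichlet problem on $D_n$ with boundary values $\Phi_0$. By Lemma
\ref{lem:escape} the solutions have bounded $E$, so they subconverge to a tame
map. The same lemma gives the uniform bound for $E(\Phi)$.

By Lemma \ref{lem:asym}, the distance between two tame maps is bounded. It is a
subsolution of $\cL$, so it is constant. Suppose it is positive. The distance
function on $\cH\times\cH$ is strictly convex in the directions normal to the
connecting geodesic, so both differentials are tangent to that geodesic. Then
both maps lie in one fixed geodesic. This is impossible, since a tame map tends
to three different ideal points. So the tame map is unique, and continuity
follows by compactness.

For the converse, integrate the equation for $b_v$ in \eqref{eq:components},
using Lemma \ref{lem:asym} for the boundary term:
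$$\int_D\rho\bigl(|d\Phi|^2-|db_v|^2\bigr)=\bigl(1-2M(v)\bigr)\int\kappa\,dy .$$
If the left side vanished, $\Phi$ would again lie in a geodesic.

\medskip\noindent
\textbf{Two labels.} Here $\Phi$ is determined by $b_\sA=S_\sA+u$, and we need a
bounded $u$ with $\cL(S_\sA+u)=0$. It is unique up to a constant by Lemma
\ref{lem:linear}(a). Let $u_n$ be the solution on $D_n$ which vanishes on
$\p D_n$. Since $M(\sA)=\frac12$, we have $\int\rho\,\p_xS_\sA\,dy\to0$ as
$x\to0$. By \eqref{eq:S} this integral is $O(x^\alpha)$, and it equals
$-\int\rho\,\p_xu_n\,dy$. Differentiating $\int u_ne^a\,dy$ as above and
integrating from $1/n$, we obtain
$$\Bigl|\int u_ne^a\,dy\Bigr|\leq C(1+\sup|u_n|)\,x^\alpha .$$
If $\sup|u_n|\to\infty$, then by Lemma \ref{lem:linear}(a) the functions
$u_n/\sup|u_n|$ subconverge to a nonzero constant. This contradicts the display
for small $x$. So the $u_n$ subconverge to a bounded solution. The same
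compactness argument bounds $u$ uniformly once $u(0)=0$, and continuity follows.
\end{proof}

\section{The fixed point problem}\label{sec:fixed}

Fix $\mR$ as in Theorem \ref{thm:three}, and take $\alpha=\frac14$. Let
$\cP\subset\{M\in(0,1)^m:\sum M_j=1\}$ be a nonempty compact convex set of
balanced vectors. Let $\Pi:\R^m\to\cP$ be the nearest point projection, and fix
$M^0\in\cP$. We define a map $T_t(\rho,M)=(\rho',M')$ on $\cW_R\times\cP$, for
$0\leq t\leq1$. In this section constants may also depend on $\cP$.

Given $(\rho,M)$, let $0=y_1<\dots<y_m<2\pi$ be the vertices for which the
fluxes are $M$, and let $z_j=e^{-iy_j}$. Let $\Phi$ be the tame map of
Proposition \ref{prop:harmonic}, and put
$$\log\beta_j=\delta_1+\dots+\delta_j .$$
We define $\nu$ as the solution of \eqref{eq:3} with boundary values
\begin{equation}\label{eq:bc}
\begin{gathered}
2\nu=2\log\kappa+t(\sigma-2\log\beta_j)+\Lambda(y)\quad\text{on }I_j\subset[0,2\pi],\\
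\Lambda(y)=c_0+c_1\cos y+c_2\sin y+\frac{ty}\pi\sum_j\delta_j .
\end{gathered}
\end{equation}
More precisely, $\nu$ is the sum of a Green potential and a Poisson integral.
By Lemma \ref{lem:asym}, the right side of \eqref{eq:3} is $O(x^{\alpha-2})$.
So its Green potential is $O(x^\alpha)$, with gradient $O(x^{\alpha-1})$. By
\eqref{eq:sigma}, the boundary values become $C^\alpha$ on the whole circle
after adding $t\sum\log|z-z_j|$. The last term of $\Lambda$ is there to cancel
the jump at $y=0$. Consequently, in the charts of Lemma \ref{lem:asym},
\begin{equation}\label{eq:nu}
2\nu=\omega\ \text{ at a rod},\qquad 2\nu=\omega-t\log r\ \text{ at a vertex},
\qquad |\omega|\leq C,\quad|\nabla\omega|\leq Cx^{\alpha-1}.
\end{equation}
In particular, the density $\mu=4\rho^te^{2\nu}$ in the coordinate $z$ is
bounded.

We choose $c_0,c_1,c_2$ so that
\begin{equation}\label{eq:gauge}
\int_D\mu=1,\qquad\int_Dz\,\mu=0 .
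\end{equation}
The second condition says that $(c_1,c_2)$ minimizes the strictly convex proper
function $\int_D\mu$. So these constants exist, are unique and bounded, and vary
continuously. Finally, we set
$$-\Delta\rho'=\mu,\quad\rho'|_{\p D}=0,\qquad
M'=\Pi\bigl((1-t)M^0+t(M+\log\beta)\bigr).$$

By Proposition \ref{prop:harmonic} and the uniform H\"older bounds in Lemma
\ref{lem:asym}, the $\delta_j$ and the boundary values depend continuously on
$(\rho,M,t)$, and so does $\mu$ in every $L^q$ with $q<\infty$. Since $\mu$ is
bounded, $\rho'$ is bounded in every $W^{2,q}$. Thus $T$ is a continuous map
into $C^{1,\alpha}\times\cP$ with precompact image.

\begin{proposition}\label{prop:hopf}
At a fixed point of $T_t$, the triple $(\rho,\Phi,\nu)$ is a smooth solution of
\eqref{eq:1}--\eqref{eq:4} in $D$, and $\Lambda$ is constant. Moreover, Lemma
\ref{lem:asym} and \eqref{eq:nu} hold for every $\alpha<1$.
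\end{proposition}
\begin{proof}
Since $\rho\in W^{2,q}$ for all $q$, the last assertion holds. Fix
$\alpha>\frac12$. Equations \eqref{eq:1}--\eqref{eq:3} hold by construction, so
the solution is smooth in $D$, and $Q$ is holomorphic by Lemma \ref{lem:hol}.
In the coordinate $w$,
$$-2\im Q=\rho_{xy}-\nu_x\rho_y-\nu_y\rho_x
-\tfrac t2\rho\bigl(\ell_x\ell_y-\langle\Phi_x,\Phi_y\rangle\bigr).$$
We compute its limit as $x\to0$, tested against smooth functions of $y$. Terms
of the form $O(x^{2\alpha-1})$, $O(x^\alpha/r)$ and $\p_yO(x^\alpha)$ tend to
zero in this sense, and we write $\equiv$ for equality up to such terms. Since
$\rho_x=e^a+O(x^\alpha)$ and $\rho_y=O(x^\alpha)$, we have
$$\rho_{xy}\equiv\rho\,\ell_x\ell_y\equiv e^aa_y,\qquad \nu_x\rho_y\equiv0,\qquad
\nu_y\rho_x\equiv e^a\nu_y .$$
Lemma \ref{lem:asym} gives $\rho\langle\Phi_x,\Phi_y\rangle\equiv e^au_y$ at a
rod. At the vertex $y_j$, using $\nabla s_0=(y/(xr),-1/r)$, it gives
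$$\rho\langle\Phi_x,\Phi_y\rangle\equiv e^a\Bigl(-\frac y{r^2}+\frac yru_y\Bigr)
\equiv e^a\Bigl(-\frac y{r^2}+\p_y\Bigl(\frac yr(u-\delta_j)\Bigr)\Bigr).$$
The term $y/r^2$ cancels against the singular part of $\nu_y$. Hence
$-2\im Q\equiv e^aF_y$, where in the two cases
$$F=a-\frac\omega2+\frac t2(u-a),\qquad
F=a-\frac\omega2+\frac t2\Bigl(\frac yr(u-\delta_j)-a\Bigr).$$
The function $F$ is $C^\alpha$ up to the boundary. By \eqref{eq:sigma} and
\eqref{eq:bc}, its boundary value has derivative $-\frac12\Lambda'$. For a smooth
test function $\psi$, integration by parts gives
$$\int\psi\,e^a\,\p_y\bigl(F-F(0,\cdot)\bigr)\,dy=O(x^{2\alpha-1}).$$
We conclude that $\im Q\to\frac14\kappa\Lambda'$ as distributions on the circle.

The differential $Q\,dw^2$ is holomorphic at $z=0$, so $Q=\sum_{k\geq2}q_ke^{-kw}$.
Hence $\im Q$ is orthogonal, on every circle, to $\Lambda'$, which is a
trigonometric polynomial of degree at most one. In the limit
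$\int\kappa(\Lambda')^2\,dy=0$. So $\Lambda'=0$, and then every $q_k$ vanishes.
\end{proof}

\section{A priori estimates and the degree}\label{sec:apriori}

The goal of this section is the following result. Its constants do not depend
on $\cP$ or on $\mR$.

\begin{theorem}\label{thm:fixed}
There are universal constants $R$ and $C$ such that $T_1$ has a fixed point in
$\cW_R\times\cP$ with $|d\Phi|\leq C/(1-|z|)$.
\end{theorem}

\begin{proposition}\label{prop:apriori}
Every fixed point of $T_t$ with $0<t<1$, in any $\cW_R\times\cP$, satisfies
$$\|\rho\|_{C^{1,1/2}}\leq C,\qquad\rho\geq\frac{1-|z|}C,\qquad
\sqrt t\,|d\Phi|\leq\frac C{1-|z|},$$
with a universal constant $C$.
\end{proposition}
\begin{proof}
We use the metric $h$ and the notation of Section \ref{ss:bochner}. All
constants in this proof are universal.

\medskip\noindent
\textbf{Step 1. A Schwarz lemma.} We claim that
\begin{equation}\label{eq:schwarz}
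|\xi|^2,\ |\eta|^2\leq P+\tfrac43 .
\end{equation}
By Lemma \ref{lem:asym}, $|\xi|^2/P$ and $|\eta|^2/P$ tend to $t<1$ at $\p D$.
So if \eqref{eq:schwarz} fails, then $\max(|\xi|^2,|\eta|^2)-P$ has an interior
maximum larger than $\frac43$. Orient $\cH$ so that $J\geq0$ at that point. Then
$f$ has a maximum there, and \eqref{eq:grad} gives
$N|\xi'|^2=P(Z-\frac N2)^2$. Multiply \eqref{eq:bochner} by $N=P+f$, drop the
term containing $J$, and expand in powers of $P$:
$$0\geq(1-t)\Bigl(\frac{3+t}4f-1\Bigr)P^2+f\Bigl(\frac{5+t}2f+t-3\Bigr)P
+f\Bigl(\frac34f^2+tf-1\Bigr).$$
All three coefficients are positive when $f>\frac43$. This proves the claim.

\medskip\noindent
\textbf{Step 2. Concavity.} By \eqref{eq:first} and \eqref{eq:schwarz}, we have
$|\nabla_zp|\leq P+\frac23$, and so
\begin{equation}\label{eq:concave}
\Hess_h\ell\leq-\tfrac23h,\qquad |K_h|\leq C(P+1).
\end{equation}
Every critical point of $\ell$ is thus a nondegenerate maximum, and
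$\ell\to-\infty$ at $\p D$. Since $D$ is connected, there is exactly one
critical point, and all ascending gradient lines converge to it. Until Step 5 we
apply a M\"obius transformation and rescale $\rho$ so that
$\max\rho=\rho(0)=1$. This does not affect \eqref{eq:first}.

Along a gradient line, \eqref{eq:grad} gives
$-dP/d\ell=Z+\frac12\re(\xi\eta\bar p/p)$. By \eqref{eq:schwarz}, this lies
between $\frac12P+\frac13$ and $2P+\frac53$. Integrating from the maximum, we get
\begin{equation}\label{eq:P}
\tfrac23\bigl(\rho^{-1/2}-1\bigr)\leq P\leq\tfrac56\bigl(\rho^{-2}-1\bigr).
\end{equation}

\medskip\noindent
\textbf{Step 3. Interior bounds.} Write $h=H|dz|^2$, and consider the Euclidean
quantity
$$\Gamma=H(P+1)=|\ell_z|^2+H=-\ell_{z\bar z}.$$
By \eqref{eq:concave}, $|\Delta\log H|\leq C\Gamma$. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma\leq C(1-|z|)^{-2}.
\end{equation}
Otherwise the usual point selection and rescaling \cite{Z} give solutions on
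disks exhausting $\mathbb C$, with $\Gamma(0)=1$ and $\Gamma\leq4$. The functions
$\ell-\ell(0)$ subconverge in $C^1_{\rm loc}$. The exponential of the limit is
positive and superharmonic on $\mathbb C$, so it is constant. Hence $H(0)\to1$,
while $\Gamma\to0$ as distributions, so that $\int_{|z|<1}H\to0$. This
contradicts the mean value inequality for $\log H$, whose Laplacian is bounded.

Next let $\Omega=\{\ell\geq-1\}$. By \eqref{eq:concave}, $\Omega$ is a compact
convex domain for $h$, and each of its points is joined to $0$ by a geodesic in
$\Omega$ of length at most $\sqrt3$. By \eqref{eq:P}, $P$ and $K_h$ are bounded
on $\Omega$. Bishop's comparison bounds the $h$-area of $\Omega$, and hence
$\int_\Omega|d\ell|^2\leq C$. So the connected set $\{\ell\geq-\frac12\}$, which
contains $0$, has capacity at most $C$ relative to $D$. The capacity of a
continuum joining $0$ to the circle $|z|=r_0$ tends to infinity as $r_0\to1$
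\cite[Chapter 4]{Ah}. Therefore $\{\ell\geq-\frac12\}\subset\{|z|\leq r_0\}$ for
a universal $r_0<1$.

\medskip\noindent
\textbf{Step 4. Boundary bounds.} For $|z|>r_0$, \eqref{eq:P} gives
\begin{equation}\label{eq:quadratic}
0<-\Delta\rho=\frac{|\nabla\rho|^2}{\rho P}\leq C_1\rho^{-1/2}|\nabla\rho|^2 .
\end{equation}
So $\int_0^\rho e^{2C_1\sqrt s}\,ds$ is subharmonic there. Comparison with a
multiple of $-\log|z|$ gives $\rho\leq C(1-|z|)$. Now \eqref{eq:Gamma} implies
that $|\nabla\rho|\leq C$, and that $\rho\geq c$ on $\{|z|\leq\frac12\}$. Since
$\rho$ is superharmonic, it follows that $\rho\geq c(1-|z|)$.

By \eqref{eq:Gamma} and \eqref{eq:quadratic}, we get
$|\Delta\rho|\leq C(1-|z|)^{-1/2}$ on $D$. The measure $|\Delta\rho|$ thus has
mass $O(r^{3/2})$ on balls of radius $r$, and Green's representation gives
$\|\rho\|_{C^{1,1/2}}\leq C$. Finally $t|d\Phi|^2\leq C\Gamma$ by
\eqref{eq:schwarz}.

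\medskip\noindent
\textbf{Step 5. The original gauge.} By \eqref{eq:gauge} and Green's formula,
the original flux measure $\kappa\,dy$ has mass one and barycenter $0$. The flux
measure is conformally invariant. So the M\"obius map $F$ taking the new
coordinate to the original one satisfies $\int_{\p D}F\,\kappa\,dy=0$, where now
$c\leq\kappa\leq C$. If $|F(0)|\to1$, then $F$ subconverges almost everywhere on
$\p D$ to a constant of modulus one, which is impossible. Hence $F$ and the
scaling factor lie in compact sets, and the estimates hold in the original
gauge.
\end{proof}

\begin{lemma}\label{lem:serrin}
The only fixed point of $T_0$ is $\bigl((1-|z|^2)/4\pi,\,M^0\bigr)$, and its
index is $1$.
\end{lemma}
\begin{proof}
At $t=0$ we have $M'=M^0$, and $\rho'$ depends only on $\kappa$. The stated
point is clearly fixed. At any fixed point $\nu$ is harmonic, so
$e^{2\nu}=|F'|^2$ for a holomorphic $F$ with $F'\neq0$. By \eqref{eq:2},
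$\rho+|F|^2=2\re F_1$ with $F_1$ holomorphic, and \eqref{eq:4} says that
$F_1'/F'$ is constant. After adding a constant to $F$, we get $\rho=c-|F|^2$.
So $F$ is a proper local biholomorphism onto a disk, hence a M\"obius map. Now
\eqref{eq:gauge} gives $F(0)=0$ and determines $c$.

At this point $\kappa=1/2\pi$ and $\mu=1/\pi$, and $T_0$ is differentiable. For
$k\geq2$, the variation $\dot\kappa/\kappa=\cos ky$ produces
$\dot\mu=\frac2\pi|z|^k\cos ky$. By Green's formula, the new relative variation
of $\kappa$ is $\frac2{k+1}\cos ky$. The same holds for sines. The modes $k=0,1$
are cancelled by $c_0,c_1,c_2$. So the derivative of $T_0$ has spectrum in
$[0,\frac23]$, and the index is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Extend $T_t$ to $\cW_R\times\R^m$ by first applying $\Pi$. By Proposition
\ref{prop:apriori} and Lemma \ref{lem:serrin}, for a universal $R$ and all $t<1$
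there is no fixed point on the boundary of the product of $\cW_R$ with a large
ball. The Leray--Schauder degree \cite[\S8]{De} of $\mathrm{id}-T_t$ on the
interior of this set is independent of $t<1$, and equals $1$. So $T_t$ has a
fixed point for each $t<1$. As $t\to1$, these subconverge to a fixed point of
$T_1$, and the bound on $d\Phi$ passes to the limit.
\end{proof}

\section{Equalizing the cone angles}\label{sec:angles}

By a \emph{conical solution} we mean a solution of \eqref{eq:1}--\eqref{eq:4}
for $t=1$ given by Theorem \ref{thm:fixed}, for some $\cP$. In the case of two
labels, we allow $\Phi$ to be translated afterwards along its geodesic. By
Proposition \ref{prop:hopf} we have $\sum\delta_j=0$. Hence, with cyclic indices,
\begin{equation}\label{eq:angle}
\delta_j=\log(\beta_j/\beta_{j-1}),\qquad
2\nu=2\log\kappa+\sigma-2\log\beta_j+c_0\quad\text{on }I_j .
\end{equation}
A translation multiplies the ratio of the $\beta_j$ on the two labels by an
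arbitrary positive factor, and preserves \eqref{eq:angle} up to a change of
$c_0$. The equation $M=\Pi(M+\log\beta)$ says that, before any translation,
\begin{equation}\label{eq:max}
M\text{ maximizes the linear function }
\widetilde M\mapsto\sum_j\widetilde M_j\log\beta_j\text{ on }\cP .
\end{equation}
In this section we prove

\begin{theorem}\label{thm:equal}
There is a conical solution with $\beta_1=\dots=\beta_m$.
\end{theorem}

\begin{lemma}\label{lem:collapse}
Suppose that $E(\Phi_n)\to\infty$ for a sequence of conical solutions. Then,
along a subsequence, there is a label $v_*$ with $\liminf M_n(v_*)\geq\frac12$,
such that $\delta_j\to-\infty$ for every rod $I_j$ labelled $v_*$ whose flux
stays bounded away from zero.
\end{lemma}
\begin{proof}
Take $v_*$ from Lemma \ref{lem:escape}. Since $b_{v_*}\leq-\log\phi_{v_*}$, the
gradient bound shows that $b_{v_*}(\Phi_n)\to-\infty$ on compact sets. By Lemma
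\ref{lem:linear}(a), $\sup(b_{v_*}-S_{v_*})\to-\infty$. Finally
$S_{v_*}(x,y_j)\leq C$ by \eqref{eq:Svertex}.
\end{proof}

\begin{lemma}\label{lem:kkt}
For $0<\epsilon<1/(3m)$, there is a conical solution with all $M_j\geq\epsilon$
such that
\begin{equation}\label{eq:kkt}
M_j>\epsilon\quad\Longrightarrow\quad\beta_j=\max_k\beta_k .
\end{equation}
\end{lemma}
\begin{proof}
With two labels, take $\cP=\{M_j\geq\epsilon,\ M(\sA)=M(\sB)=\frac12\}$. By
\eqref{eq:max}, a rod with $M_j>\epsilon$ has the largest $\beta_j$ among the
rods with its label. Translate $\Phi$ so that the two maxima agree.

With three labels, take
$\cP=\{M_j\geq\epsilon,\ \sum M_j=1,\ M(v)\leq\frac12-\epsilon'\}$, where
$0<\epsilon'<\epsilon/2$. If all $M(v)<\frac12-\epsilon'$, then \eqref{eq:max}
gives \eqref{eq:kkt}. Suppose instead that $M(v_*)=\frac12-\epsilon'$ for a
sequence $\epsilon'\to0$. The other two labels then have flux less than
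$\frac12-\frac\epsilon2$. Choose a rod $I_j$ labelled $v_*$ with
$M_j\geq1/(3m)$. Flux can be moved from $I_j$ to $I_{j-1}$ within $\cP$, so
$\delta_j\geq0$ by \eqref{eq:max}. By Lemma \ref{lem:collapse}, $E(\Phi)$ stays
bounded. The limit is a tame map with three labels and $M(v_*)=\frac12$,
contrary to Proposition \ref{prop:harmonic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Take the solutions of Lemma \ref{lem:kkt} for a sequence $\epsilon_n\to0$. Pass
to a subsequence along which the weights, fluxes and vertices converge. Call a
rod \emph{long} if its flux has a positive limit, and \emph{short} otherwise.
If all rods are long, the theorem follows from \eqref{eq:kkt}. We assume that
there is a short rod and derive a contradiction.

By \eqref{eq:kkt}, $\delta_j\geq0$ for every long rod $I_j$ and large $n$. So
$E(\Phi_n)$ is bounded by Lemma \ref{lem:collapse}, and $\Phi_n$ subconverges to
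a map $\Phi_\infty$ which is tame for the limiting labelling. Since every
$M(v)\leq\frac12$, there are at least two long rods. Choose a run of short rods
between long rods $I_j$ and $I_k$, with labels $v'=v_j$ and $v=v_k$. Let
$y_n'<y_n''$ be the ends of the run, and put $l_n=y_n''-y_n'$. After a
translation in $y$, both ends tend to $0$. Since $\beta_j$ and $\beta_k$ are
maximal, \eqref{eq:angle} gives
\begin{equation}\label{eq:signs}
\lim_{x\to0}b_v(\Phi_n(x,y_n''))=\delta_k\geq0,\qquad
\lim_{x\to0}b_{v'}(\Phi_n(x,y_n'))=-\delta_{j+1}\geq0 .
\end{equation}

\medskip\noindent
\textbf{Case (1). $v=v'$.} At the point $(x,y_n'')$ with $x<l_n$, the rods $I_k$
and $I_j$ contribute at least $-\log x-C$ and $-\log l_n-C$ to $U_v$. So
$S_v\leq\log l_n+C$ there. Thus $\delta_k\leq\log l_n+C\to-\infty$, which
contradicts \eqref{eq:signs}.

\medskip\noindent
\textbf{Case (2). $v\neq v'$.} Let $s_0(w)=-\arsinh(y/x)$, and put
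$$F_n=b_v(\Phi_n)-s_0(w-iy_n'')+C_0x^\alpha,\qquad
F_n'=b_{v'}(\Phi_n)+s_0(w-iy_n')+C_0x^\alpha .$$
These functions are bounded above near $0$, by \eqref{eq:Svertex} and its mirror
image. By \eqref{eq:components} and $|d\Phi_n|\leq C/x$, they are subsolutions
of $\cL_0$ for a fixed large $C_0$. Hence they extend across the axis as
subharmonic functions on a ball in $\R^3$. They are continuous at $iy_n''$ and
$iy_n'$ respectively, where they are nonnegative by \eqref{eq:signs}.

The point $0$ is a vertex of the limiting labelling. By Lemma \ref{lem:asym} and
\eqref{eq:fermi}, the limits $F_\infty$ and $F_\infty'$ are continuous at $0$,
with opposite values $\delta$ and $-\delta$. A small sphere $\p B_d\subset\R^3$
meets the axis in the interiors of the two long rods. So the uniform estimates
of Lemma \ref{lem:asym} show that $F_n\to F_\infty$ and $F_n'\to F_\infty'$
uniformly on it. By the maximum principle,
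$$0\leq\lim_{d\to0}\limsup_{n\to\infty}\ \sup_{B_d}F_n\leq\delta,\qquad
0\leq\lim_{d\to0}\limsup_{n\to\infty}\ \sup_{B_d}F_n'\leq-\delta .$$
Thus $\delta=0$. For each fixed $L$, we then have $F_n\leq o(1)$ on
$B_{Ll_n}(iy_n'')$, while $F_n\geq0$ at the centre. By the mean value
inequality, the average of $|F_n|$ over this ball tends to zero. The same holds
for $F_n'$ on $B_{Ll_n}(iy_n')$.

Now rescale, setting $\Psi_n(w)=\Phi_n(iy_n'+l_nw)$. The gradient bound turns
this convergence in mean into locally uniform convergence of $b_v(\Psi_n)$ and
$b_{v'}(\Psi_n)$ on $\{x>0\}$. Two horoballs with different centres have compact
intersection. So $\Psi_n$ subconverges to a map $\Psi$, harmonic for the weight
$x$, with
$$b_v(\Psi)=s_0(w-i),\qquad b_{v'}(\Psi)=-s_0(w).$$
Since $\cL_0b_v(\Psi)=0$, \eqref{eq:components} gives $|d\Psi|=|db_v(\Psi)|$.
Hence $d\Psi$ has rank at most one, and the differentials of $s_0(w-i)$ and
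$s_0(w)$ are proportional. But the level sets of these functions are the rays
from $i$ and from $0$, which are transverse. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:three} and Theorem \ref{thm:main}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take the solution of Theorem \ref{thm:equal}. Multiplying $\rho$ by a constant
preserves the equations for $t=1$. So by \eqref{eq:angle} we may assume that
\begin{equation}\label{eq:smooth}
2\nu=2\log\kappa+\sigma\quad\text{on every rod}.
\end{equation}
The metric $g=e^{2\nu}|dz|^2+\rho\Phi$ satisfies $\Ric_g=2g$ on
$D\times\T^2\subset X_\mR$. We show that it extends to a metric of class
$W^{1,q}$ for all $q<\infty$. Recall that Lemma \ref{lem:asym} and \eqref{eq:nu}
hold for every $\alpha<1$.

At a vertex, let $\varphi_1,\varphi_2$ be the angles dual to $v,v'$. Put
$x=r_1r_2$ and $y=\frac12(r_2^2-r_1^2)$, so that
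$(r_1e^{i\varphi_1},r_2e^{i\varphi_2})$ is a smooth chart of $X_\mR$. Then
$|dw|^2=2r(dr_1^2+dr_2^2)$ and $e^{s_0}=r_1/r_2$. Hence
$$g=2e^\omega g_{\mathrm{Euc}}+f_1(r_1d\varphi_1)^2+f_2(r_2d\varphi_2)^2
\pm2f_3(r_1d\varphi_1)(r_2d\varphi_2),$$
where
$$f_1=e^{a+u}\cosh\zeta-2e^\omega,\qquad f_2=e^{a-u}\cosh\zeta-2e^\omega,\qquad
f_3=e^a\sinh\zeta .$$
By \eqref{eq:sigma} and \eqref{eq:smooth}, $f_1$ vanishes on $r_1=0$ and $f_2$
vanishes on $r_2=0$. The function $f_3$ vanishes on both. The functions
$\omega,f_1,f_2,f_3$ have Euclidean gradient $O((r_1r_2)^{\alpha-1})$.
Integrating from the axes, the same bound holds for $f_1/r_1$, $f_2/r_2$,
$f_3/r_1$ and $f_3/r_2$. So $g$ extends continuously as a positive definite
metric, and its Cartesian derivatives are $O((r_1r_2)^{\alpha-1})$.

At an interior point of a rod we use the chart $(xe^{i\varphi_1},y,\varphi_2)$.
There
$$g=e^{\omega}(dx^2+x^2d\varphi_1^2+dy^2)+e^{a-u}\cosh\zeta\,d\varphi_2^2
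+f_1(x\,d\varphi_1)^2\pm2f_3(x\,d\varphi_1)\,d\varphi_2,$$
with $f_1=e^{a+u}\cosh\zeta-e^\omega$. Again $f_1$ and $f_3$ vanish on $x=0$, so
the derivatives of $g$ are $O(x^{\alpha-1})$. As $\alpha<1$ is arbitrary,
$g\in W^{1,q}$ for all $q<\infty$.

We finish with the regularity argument of DeTurck--Kazdan \cite{DK}. By the
$L^q$ theory there are harmonic coordinates of class $W^{2,q}$ near every point,
and $g$ is $W^{1,q}$ in them. Away from the spheres $\Sigma_j$, the Einstein
equation reads
$$\p_k(g^{kl}\p_lg_{ij})=\mathcal Q_{ij}(g,\p g)-4g_{ij},$$
with $\mathcal Q$ quadratic in $\p g$. The spheres have codimension two, hence
zero $W^{1,2}$ capacity, so this equation holds weakly across them. By elliptic
regularity, $g$ is smooth in harmonic coordinates.

These coordinates form a smooth atlas which is $C^1$ compatible with the
original one. The torus acts by isometries, hence smoothly, and it has the rod
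structure $\mR$. So the resulting Einstein manifold is equivariantly
diffeomorphic to $X_\mR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:curv}. For sufficiency, by Theorem
\ref{thm:three} it is enough to find a cyclic word in $\sA,\sB,\sC$, with
adjacent letters distinct, which realizes $\chi(X)$, $|\tau(X)|$ and the parity
of $X$. We use the words of \cite{LS}.

Put $\varepsilon_j=\pm1$ according as the step from $v_{j-1}$ to $v_j$ follows
or opposes the cyclic order $\sA\to\sB\to\sC\to\sA$. By \eqref{eq:top},
$e_j=-\frac12(\varepsilon_j+\varepsilon_{j+1})$. So
$3|\tau|=|\sum\varepsilon_j|$, and the intersection form is odd exactly when all
three letters occur.

If $X$ is spin, then $X=\#r(\mathbb S^2\times\mathbb S^2)$, and we take
$(\sA\sB)^{r+1}$. Otherwise put $d=|\tau(X)|$. Since $\chi\geq3d$ and
$\chi\equiv d\pmod2$, we can write $\chi=3d+2k$ with $k\geq0$. If $d\geq1$, we
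take $(\sA\sB\sC)^d(\sA\sB)^k$. If $d=0$, then $k\geq2$, and we take
$\sA\sB\sA\sC(\sA\sB)^{k-2}$.
\end{proof}

\section{Discussion}

The proof of Proposition \ref{prop:apriori} does not use the restriction to
three labels. That restriction simplifies Section \ref{sec:harmonic}, and it is
essential in Case (2) of Section \ref{sec:angles}. There we used that $v$ and
$v'$ form a lattice basis, so that $b_v+b_{v'}$ vanishes on the geodesic joining
them.

Taking $\cP$ to be a single point in Theorem \ref{thm:fixed} gives a conical
solution for every balanced flux vector. This suggests the following question,
which is related to the uniqueness problem raised in \cite{LS}.

\begin{question}
Is a conical solution determined by its labels and fluxes, up to the obvious
symmetries?
\end{question}

\end{document}
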